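\documentclass{article}
\usepackage{fullpage,amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{{\mathbb R}}
\newcommand{\FF}{{\mathbf F}}
\newcommand{\A}{{\mathcal A}}

\title{\bf The convex hull property for elliptic parametric integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.} We study $k$-dimensional minimizers and extremals of elliptic parametric
integrals in $\R^n$. First, an algebraic condition is found which is necessary and sufficient
for a convex body to contain every extremal whose boundary it contains.
Next, we determine all elliptic integrands of class $C^2$ for which the Plateau problem
can always be solved within the convex hull of the boundary. For $2\leq k\leq n-2$ they are
exactly the sums of a Euclidean area and a constant $k$-form. For any other integrand,
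some smooth $(k-1)$-sphere in a $(k+1)$-dimensional subspace bounds no minimizer lying in
that subspace. As consequences, we characterize the variable integrands which admit barriers
in all directions, and we characterize Euclidean spaces among smooth strongly convex normed
spaces by the convex hull property of the Busemann or the Holmes--Thompson area.

\section{Main results and background}

We consider parametric integrals
\begin{equation}\label{int}
\FF(S)=\int F(\vec S)\,d\|S\|
\end{equation}
over $k$-dimensional integral currents $S$ with compact support in $\R^n$, $1\leq k\leq n-1$.
Here $\vec S$ is the orienting unit $k$-vector. The integrand $F$ is a positive function of
class $C^2$ on the cone of non-zero simple $k$-vectors, positively homogeneous of degree one.
We put $F(0)=0$ and $m=n-k$.

Let $T$ be an oriented $k$-dimensional subspace (a {\sl plane}) with a positive basis
$e_1,\dots,e_k$. For $\xi\in T^*$ and $a\in\R^n$ we set
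\begin{equation}\label{symb}
\big(A_T(\xi)a,a\big)=\frac{d^2}{dt^2}\,
F\big((e_1+t\xi(e_1)a)\wedge\dots\wedge(e_k+t\xi(e_k)a)\big)\Big|_{t=0}.
\end{equation}
This expression is quadratic in $\xi$ and in $a$, and it depends only on the class of $a$
modulo $T$. A change of basis multiplies it by a positive constant. Thus $A_T(\xi)$ is a
symmetric map from $\R^n/T$ to its dual, the annihilator $T^\perp$. We assume throughout
that $F$ is {\sl elliptic}, i.e., $A_T(\xi)$ is positive definite for all $T$ and all $\xi\neq0$.
This is the Legendre--Hadamard condition, which is implied by ellipticity in the sense of
Almgren \cite{Alm}.

For a smooth closed oriented $(k-1)$-dimensional submanifold $\Gamma$ and a closed convex set
$K\supset\Gamma$, let
$$
\mu(\Gamma,K)=\inf\{\FF(S):\ \partial S=\Gamma,\ {\rm spt}\,S\subset K\}.
$$
We say that $F$ has the {\sl convex hull property} if
$\mu(\Gamma,{\rm conv}\,\Gamma)=\mu(\Gamma,\R^n)$ for every $\Gamma$.
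This is a weak form of the property: it holds as soon as each $\Gamma$ bounds at least one
minimizer lying in its convex hull.

It is classical that the area has this property in every codimension, and that every elliptic
integrand has it in codimension one. The problem solved in this paper is to find all integrands
which have it in higher codimension. We call $F$ {\sl Euclidean} if
\begin{equation}\label{eucl}
F(\tau)=|\tau|_b+\omega(\tau),
\end{equation}
where $|\tau|_b$ is the $k$-dimensional volume defined by an inner product $b$ on $\R^n$
and $\omega$ is a constant $k$-form. The contribution of $\omega$ to (\ref{int}) depends
only on $\partial S$.

\smallskip
In section 2 we treat smooth surfaces and a single convex body. An {\sl extremal} is a compact
connected oriented smooth immersed surface with non-empty boundary which satisfies the
Euler--Lagrange system of (\ref{int}). A {\sl convex body} is a closed convex set
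${\mathfrak S}\neq\R^n$ with interior points. It is {\sl invariant} if it contains every
extremal whose boundary it contains. We write ${\mathfrak N}_{\mathfrak S}$ for the set of
outward conormals at the points where $\partial{\mathfrak S}$ is differentiable.

\begin{theorem}\label{T1}
Let $F\in C^\infty$. A convex body ${\mathfrak S}$ is invariant if and only if for every
$\nu\in{\mathfrak N}_{\mathfrak S}$ and every plane $T\subset\ker\nu$ there are a non-zero
$w\in\R^n/T$ and a scalar function $\alpha$ such that
\begin{equation}\label{eig}
A_T(\xi)w=\alpha(\xi)\,\nu\quad\hbox{for all }\xi\in T^*.
\end{equation}
\end{theorem}

If $\xi_0\neq0$ is fixed, (\ref{eig}) says that $\nu$ is a common eigenvector of the maps
$A_T(\xi)A_T(\xi_0)^{-1}$. For $k=1$ or $m=1$ this is automatic, and Theorem \ref{T1} shows
that all convex bodies are invariant. A linear map for which every vector is an eigenvector
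is scalar. Hence (\ref{eig}) holds for all non-zero $\nu\in T^\perp$ if and only if
\begin{equation}\label{prod}
A_T(\xi)=g_T(\xi)\,h_T,
\end{equation}
where $g_T$ and $h_T$ are positive definite quadratic forms on $T^*$ and $\R^n/T$.

\smallskip
In section 3 we solve (\ref{prod}), regarded as a system of differential equations for $F$.

\begin{proposition}\label{P1}
Let $2\leq k\leq n-2$. Factorization $(\ref{prod})$ holds for all planes $T$ if and only if
$F$ is Euclidean.
\end{proposition}

Section 4 relates (\ref{prod}) to minimizers.

\begin{proposition}\label{P2}
Suppose that $(\ref{prod})$ fails for a plane $T$. Then there are a $(k+1)$-dimensional
subspace $W\supset T$ and a smooth embedded disc $D\subset\R^n$, arbitrarily $C^1$-close to
the unit ball of $T$, such that
$$
\partial D\subset W\qquad\hbox{and}\qquad \FF(D)<\mu(\partial D,W).
$$
\end{proposition}

In section 5 we obtain the main result.

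\begin{theorem}\label{T2}
Let $2\leq k\leq n-2$ and let $F$ be an elliptic integrand of class $C^2$.
The following statements are equivalent:

{\rm (i)} $F$ has the convex hull property;

{\rm (ii)} $\mu(\Gamma,W)=\mu(\Gamma,\R^n)$ for every $(k+1)$-dimensional subspace $W$ and
every smooth $(k-1)$-sphere $\Gamma\subset W$;

{\rm (iii)} $F$ is Euclidean.

\noindent If $F\in C^\infty$, they are also equivalent to

{\rm (iv)} some compact convex body with $C^1$ boundary is invariant.
\end{theorem}

Thus, for each non-Euclidean integrand on $2$-planes in $\R^4$, however close to the area,
there is a smooth curve in a hyperplane which bounds no minimizer in that hyperplane.
The competitor in Proposition \ref{P2} is a disc, so this applies also to the Plateau problem
in the class of discs.

The same section contains two consequences. The first concerns integrands $F(x,\tau)$ which
depend on the point. We call a $C^2$ function $\chi$ a {\sl barrier} at $x_0$ if
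$\max_M\chi=\max_{\partial M}\chi$ for all extremals $M$ lying in some fixed neighbourhood of $x_0$.

\begin{theorem}\label{T3}
Let $2\leq k\leq n-2$. Let $F(x,\tau)$ be of class $C^\infty$ and elliptic for each $x$ in an open
set $\Omega\subset\R^n$. Barriers with arbitrarily prescribed non-zero differential exist at
every point of $\Omega$ if and only if $F(x,\cdot)$ is Euclidean for every $x\in\Omega$.
\end{theorem}

The second concerns a norm $\|\cdot\|$ on $\R^n$ with unit ball $B$. Its Busemann and
Holmes--Thompson areas are given, on a unit $k$-vector spanning $T$, by
$$
\frac{\kappa_k}{{\rm vol}_k(B\cap T)}\qquad\hbox{and}\qquad
\frac{{\rm vol}_k(B^\circ|T)}{\kappa_k}.
$$
Here $\kappa_k$ is the volume of the Euclidean unit $k$-ball and $B^\circ|T$ is the orthogonal
projection of the polar body onto $T$.

\begin{theorem}\label{T4}
Let $2\leq k\leq n-2$. Let $\|\cdot\|^2$ be of class $C^\infty$ and have positive definite Hessian
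away from the origin. If the $k$-dimensional Busemann area or Holmes--Thompson area has the
convex hull property, then $B$ is an ellipsoid.
\end{theorem}

Integrands which are not $C^2$ or not strictly elliptic, such as the areas of polyhedral
norms, are not covered by our arguments.

\smallskip
The method originates in the paper by Kresin and Maz'ya \cite{KM} on invariant convex bodies for
strongly elliptic systems. They pair the system with a normal to the body to obtain a scalar
equation. For constant coefficients in a half-space they show, by a perturbation tangent to the
body, that invariance forces the normals to be eigenvectors, and that sufficiently many normals
force the operator to be a matrix times a scalar operator. Conditions (\ref{eig}) and
(\ref{prod}) are the parametric counterparts of their conditions. The new point is that
(\ref{prod}) has to hold at all planes at once, and this determines the integrand.
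For quasilinear parabolic systems, eigenvector conditions go back to Chueh, Conley and Smoller
\cite{CCS}. Alessandrini and Nesi \cite{AN} proved that among linear planar $2\times2$ systems
with constant coefficients only the scalar ones obey the Rad\'o--Kneser--Choquet theorem.

For the area, the convex hull property of stationary varifolds can be found in Simon \cite{Si},
and barriers in arbitrary codimension are treated by White \cite{Wh}. For general elliptic
integrands in codimension one, maximum principles and enclosure theorems were proved by Solomon and
White \cite{SW} and Clarenz \cite{Cl}, and in Finsler spaces by Overath and von der Mosel \cite{OM}.
In higher codimension, Burago and Ivanov \cite{BI} proved the minimality of flat $2$-discs for
the Busemann area, and Pistre and von der Mosel \cite{PM} solved the corresponding Plateau problem.
Recent work on anisotropic surfaces of higher codimension is described in \cite{DR,JKL}.
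Sufficient conditions for the convex hull property of non-parametric integrals are given in
\cite{BF,DKS}.

We know of no earlier description of the integrands with the convex hull property for
$2\leq k\leq n-2$. The closest results of the same type are Allard's characterization of the
area by the monotonicity identity \cite{All} and Kakutani's characterization of Euclidean spaces
by projections of norm one \cite{Ka}.

\section{Criterion for the invariance of convex bodies for extremals}

Fix a plane $T$ with basis $e_1,\dots,e_k$ and a complement $N\cong\R^m$.
For a linear map $P:T\to N$ let $T_P$ be its graph and put
\begin{equation}\label{Phi}
\Phi(P)=F\big((e_1+Pe_1)\wedge\dots\wedge(e_k+Pe_k)\big).
\end{equation}
We identify $T_P$ with $T$ and $\R^n/T_P$ with $N$, and write $\xi\otimes a$ for the map
$x\mapsto\xi(x)a$. Then
\begin{equation}\label{hess}
D^2\Phi(P)(\xi\otimes a,\xi\otimes a)=\big(A_{T_P}(\xi)a,a\big).
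\end{equation}
For the graph of a map $u$ from a domain in $T$ to $N$, the Euler--Lagrange system is
\begin{equation}\label{EL}
\sum_{i,j=1}^k\A_{ij}(Du)\,\partial_i\partial_ju=0,
\end{equation}
where the symmetric matrices $\A_{ij}=\A_{ji}$ are defined by
$\sum\A_{ij}(P)\xi_i\xi_j=A_{T_P}(\xi)$. By $B_r$ we denote the open ball of radius $r$ in $T$
centred at the origin.

\begin{lemma}\label{L1}
Let $0\neq\nu\in T^\perp$ and suppose that $(\ref{eig})$ has no solution $w\neq0$.
Then there is a homogeneous quadratic map $Q:T\to N$ such that
$$
\sum\A_{ij}(0)\,\partial_i\partial_jQ=0,\qquad \nu(Q(x))=-|x|^2 .
$$
\end{lemma}

\begin{proof}
Let ${\mathcal K}$ be the space of symmetric arrays $(s_{ij})$, $s_{ij}\in N$, with
$\sum\A_{ij}(0)s_{ij}=0$. It suffices to show that $(s_{ij})\mapsto(\nu(s_{ij}))$ maps
${\mathcal K}$ onto the space of symmetric $(k\times k)$-matrices. Otherwise there is a non-zero
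symmetric matrix $(\alpha_{ij})$ such that the functional $\sum\alpha_{ij}\nu(s_{ij})$ vanishes on
${\mathcal K}$. This functional then has the form $\sum(\A_{ij}(0)s_{ij},w)$ with some $w\neq0$.
Hence $\A_{ij}(0)w=\alpha_{ij}\nu$ for all $i,j$, which is (\ref{eig}).
\end{proof}

{\it Proof of Theorem \ref{T1}.} (i) {\sl Sufficiency.} The body ${\mathfrak S}$ is the intersection
of its tangent half-spaces (\cite{Ro}, Theorem 18.8). So it is enough to prove that
$\max_M\nu=\max_{\partial M}\nu$ for $\nu\in{\mathfrak N}_{\mathfrak S}$ and every extremal $M$.

Let $\nu$ attain its maximum over $M$ at an interior point. The tangent plane $T$ at this point
lies in $\ker\nu$, and $M$ is locally the graph of a solution $u$ of (\ref{EL}).
Put $d=\nu(u)$, choose $y\in N$ with $\nu(y)=1$, and set
$$
P'(x)=Du(x)-Dd(x)\otimes y,\qquad w(x)=A_{T_{P'(x)}}(\xi_0)^{-1}\nu .
$$
Since $\nu\circ P'=0$, the plane $T_{P'}$ lies in $\ker\nu$. Hence (\ref{eig}) gives
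$\A_{ij}(P')w=\alpha_{ij}(x)\nu$. The matrix $(\alpha_{ij})$ is continuous and positive definite,
because $\nu(w)>0$ and $\nu(w)\sum\alpha_{ij}\xi_i\xi_j=(A_{T_{P'}}(\xi)w,w)$.
Pairing (\ref{EL}) with $w$, we find
$$
\sum\alpha_{ij}\,\partial_i\partial_jd
=\sum\big((\A_{ij}(P')-\A_{ij}(Du))\,\partial_i\partial_ju,\,w\big)=O(|Dd|).
$$
Thus $d$ solves a scalar elliptic equation with locally bounded coefficients and without zero
order term. By Hopf's strong maximum principle, $d$ is constant near the maximum point.
Since $M$ is connected, $\nu$ is constant on $M$.

\smallskip
(ii) {\sl Necessity.} Suppose that (\ref{eig}) fails for some $\nu\in{\mathfrak N}_{\mathfrak S}$ and
$T\subset\ker\nu$, and take $Q$ from Lemma \ref{L1}. Consider the problem
\begin{equation}\label{IFT}
\sum\A_{ij}(\varepsilon Dv)\,\partial_i\partial_jv=0\ \hbox{ in }B_1,\qquad
v=Q\ \hbox{ on }\partial B_1 .
\end{equation}
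For $\varepsilon=0$ it is the Dirichlet problem for a strongly elliptic system with constant
coefficients, whose operator is an isomorphism in H\"older spaces (see \cite{ADN}).
By the implicit function theorem, (\ref{IFT}) has smooth solutions $v_\varepsilon$ which tend to $Q$ in
$C^{2,1/2}(\overline{B_1})$ as $\varepsilon\to0$.

The graph of $\varepsilon v_\varepsilon$ is an extremal. On its boundary $\nu=-\varepsilon$, and at its
centre $\nu=o(\varepsilon)$. Fixing a small $\varepsilon>0$ and translating, we get an extremal $M$ such that
$\nu<0$ on $\partial M$ and $\nu>0$ at some point of $M$.

Let $p\in\partial{\mathfrak S}$ be a point of differentiability with conormal $\nu$. The tangent cone of
${\mathfrak S}$ at $p$ is the half-space $\{\nu\leq0\}$. Therefore $p+\delta\,\partial M\subset{\mathfrak S}$
for small $\delta>0$, whereas the extremal $p+\delta M$ is not contained in ${\mathfrak S}$. \hfill$\square$

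\medskip
{\bf Remark.} The proof is valid also when $F$ is defined only on an open set of planes.
In particular, it applies to a non-parametric integral $\int\Phi(Du)\,dx$ with a smooth strongly elliptic
$\Phi$. A convex body in the space of values of $u$ is invariant for the smooth solutions
of (\ref{EL}) if and only if (\ref{eig}) holds for each of its conormals $\nu$ at all $P$ with
$\nu\circ P=0$.

\section{Integrands subject to (\ref{prod})}

In this section $k\geq2$ and $m\geq2$. By (\ref{hess}), condition (\ref{prod}) takes the form
\begin{equation}\label{prod2}
D^2\Phi(P)(\xi\otimes a,\xi\otimes a)=g_P(\xi,\xi)\,h_P(a,a),
\end{equation}
with positive definite symmetric bilinear forms $g_P$ and $h_P$.

\medskip
{\bf Smoothness.} We first show that (\ref{prod2}) is an overdetermined elliptic system.

\begin{lemma}\label{L2}
A function $\Phi\in C^2$ satisfying $(\ref{prod2})$ is of class $C^\infty$.
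\end{lemma}

\begin{proof}
For a quadratic form $H$ in the variable $P$, let $\sigma(H)$ be the biquadratic form
$H(\xi\otimes a,\xi\otimes a)$. The products $gh$ of positive definite forms make up a smooth
submanifold of the space of biquadratic forms. Its tangent space at $gh$ consists of the forms
$\dot gh+g\dot h$. So, near a point $P_0$, condition (\ref{prod2}) can be written as
$G(\sigma(D^2\Phi))=0$, where $G$ is smooth and the kernel of $DG(gh)$ is this tangent space,
with $g=g_{P_0}$, $h=h_{P_0}$.

The linearization at $P_0$ is the operator ${\mathcal P}\psi=DG(gh)\,\sigma(D^2\psi)$.
If its symbol vanishes at a covector $\lambda$, then
$$
\lambda(\xi\otimes a)^2=\dot g(\xi,\xi)h(a,a)+g(\xi,\xi)\dot h(a,a)
$$
for some $\dot g$ and $\dot h$. Hence $\lambda(\xi\otimes a)=0$ for all complex $\xi$ and $a$ with
$g(\xi,\xi)=h(a,a)=0$. As $k,m\geq2$, such vectors span ${\mathbb C}^k$ and ${\mathbb C}^m$.
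Thus $\lambda=0$, and ${\mathcal P}$ is elliptic. By the Calder\'on--Zygmund inequality,
$\|D^2\psi\|_{L^p}\leq C_p\|{\mathcal P}\psi\|_{L^p}$ for compactly supported $\psi$ and $1<p<\infty$.

The difference quotients of $\Phi$ are bounded in $C^1$. They satisfy homogeneous linear systems
whose coefficients are uniformly close to those of ${\mathcal P}$ in a small ball about $P_0$.
Applying the last inequality to their products with a cut-off function, we bound them in $W^{2,p}$
near $P_0$. Taking $p>km$, we get $\Phi\in C^{2,\gamma}$ with some $\gamma>0$.
The same argument with Schauder estimates gives $\Phi\in C^{l,\gamma}$ for all $l$ by induction.
\end{proof}

Under the normalization $g_P(\xi_0,\xi_0)=1$, the forms $g_P$ and $h_P$ are then smooth in $P$.

\medskip
{\bf Planes containing a fixed $(k-1)$-plane.} The next lemma is a global form of the classical theorem of
Maschke, Pick and Berwald on hypersurfaces with vanishing cubic form (see \cite{NS}, and \cite{MH} for
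its Finsler version). We include the short proof.

\begin{lemma}\label{L3}
Let $\varphi\in C^\infty(\R^m)$, $m\geq2$, have positive definite Hessian and at most linear growth.
Suppose that at each point
\begin{equation}\label{pick}
D^3\varphi(a,a,a)=3\,\ell(a)\,D^2\varphi(a,a)\quad\hbox{for all }a,
\end{equation}
with a linear form $\ell$ depending on the point. Then $\varphi(y)$ is the sum of an affine function and
$\sqrt{q(1,y)}$, where $q$ is a positive definite quadratic form on $\R^{m+1}$.
\end{lemma}

\begin{proof}
Subscripts of $\varphi$, $\rho$ and $c$ denote derivatives, and $(\varphi^{ij})$ is the inverse of
$(\varphi_{ij})$. By (\ref{pick}),
$\varphi_{ijr}=\varphi_{ij}\ell_r+\varphi_{jr}\ell_i+\varphi_{ri}\ell_j$.
Contraction with $\varphi^{ij}$ gives $\ell=-d\rho/\rho$, where $\rho=(\det D^2\varphi)^{-1/(m+2)}$. Hence
\begin{equation}\label{rho}
\rho\varphi_{ijr}+\rho_r\varphi_{ij}+\rho_i\varphi_{jr}+\rho_j\varphi_{ri}=0 .
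\end{equation}
We differentiate with respect to $y_s$ and take the part antisymmetric in $r,s$:
$$
\rho_{is}\varphi_{jr}+\rho_{js}\varphi_{ir}=\rho_{ir}\varphi_{js}+\rho_{jr}\varphi_{is}.
$$
Contraction with $\varphi^{jr}$ shows that $\rho_{is}=c\,\varphi_{is}$ with a scalar function $c$.
By the symmetry of third derivatives, $c_r\varphi_{is}=c_i\varphi_{rs}$. Thus $(m-1)c_r=0$, and $c$ is constant.

If $c\leq0$, then $\rho$ is positive and concave on $\R^m$, hence constant. By (\ref{rho}), $\varphi$ is
then a quadratic polynomial with positive definite Hessian, contrary to the growth assumption. So $c>0$, and
$\varphi-\rho/c$ is affine. Further, by (\ref{rho}),
$$
(\rho^2)_{ijr}=2c\,\big(\rho\varphi_{ijr}+\rho_r\varphi_{ij}+\rho_i\varphi_{jr}+\rho_j\varphi_{ri}\big)=0 .
$$
Therefore $(\rho/c)^2=q(1,y)$ with a non-negative quadratic form $q$. A non-zero null vector of $q$ would be
of the form $(0,a)$. Then $\rho$ would be constant in the direction $a$, which is impossible since $D^2\rho>0$.
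\end{proof}

For a $(k-1)$-dimensional subspace $E$ with basis $e_2,\dots,e_k$ we put
$$
F_E(v)=F(v\wedge e_2\wedge\dots\wedge e_k),\qquad v\in\R^n/E .
$$

\begin{lemma}\label{L4}
If $(\ref{prod})$ holds for all planes, then $F_E=\sqrt{q_E}+\lambda_E$, where $q_E$ is a positive definite
quadratic form and $\lambda_E$ is a linear form on $\R^n/E$.
\end{lemma}

\begin{proof}
Take any $e_1\notin E$ and use the coordinates (\ref{Phi}) for the plane with basis $e_1,\dots,e_k$.
Let $\eta\in T^*$ vanish on $E$, $\eta(e_1)=1$, and put $\varphi(y)=\Phi(\eta\otimes y)=F_E(e_1+y)$, $y\in N$.

Fix $P$ and $a$. By (\ref{prod2}), the Hessian of the function $\zeta\mapsto\Phi(P+\zeta\otimes a)$ on $T^*$
is $h(a,a)\,g$. The symmetry of its third derivatives gives
$$
\partial_{\eta\otimes a}\big[g(\xi,\xi)h(a,a)\big]=\partial_{\xi\otimes a}\big[g(\xi,\eta)h(a,a)\big],
$$
where $\partial_X$ is the derivative with respect to $P$ in the direction $X$.
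Since $k\geq2$, we can choose $\xi\neq0$, independent of $a$, with $g_P(\xi,\eta)=0$. Then at $P$
$$
g(\xi,\xi)\,\partial_{\eta\otimes a}h(a,a)
=h(a,a)\,\big[\partial_{\xi\otimes a}g(\xi,\eta)-\partial_{\eta\otimes a}g(\xi,\xi)\big],
$$
and the expression in brackets is linear in $a$. As $D^2\varphi(a,a)=g(\eta,\eta)h(a,a)$, it follows that
$\varphi$ satisfies (\ref{pick}). Also $\varphi$ has linear growth, because $F$ is homogeneous.

By Lemma \ref{L3} and homogeneity, $F_E$ has the required form in the half-space
$\{te_1+y:\ t>0,\ y\in N\}$ of $\R^n/E$. Since $e_1$ is arbitrary, $F_E$ is real analytic on the connected set
$(\R^n/E)\setminus\{0\}$. Hence the representation holds everywhere.
\end{proof}

\medskip
{\bf The inner product.} The forms $q_E$ are glued together by means of the parallelogram law, as in the
theorem of Jordan and von Neumann \cite{JN}.

\begin{lemma}\label{L5}
Let $X$ be a vector space with $3\leq m+1\leq\dim X<\infty$. Let every $(m+1)$-dimensional subspace
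$U\subset X$ carry a positive definite quadratic form $q^U$. Suppose that $q^U$ and $q^{U'}$ are proportional on
$U\cap U'$ whenever $\dim(U\cap U')=m$. Then there is a positive definite quadratic form $q$ on $X$ whose
restriction to each $U$ is proportional to $q^U$.
\end{lemma}

\begin{proof}
Let $U$ and $U'$ contain a subspace $\Pi$. Exchanging basis vectors one at a time, we join $U$ to $U'$ by a
chain of $(m+1)$-dimensional subspaces containing $\Pi$, in which neighbours meet in dimension $m$.
Hence $q^U$ and $q^{U'}$ are proportional on $\Pi$.

Fix $\nu_0\neq0$ and put $q(\nu)=q^U(\nu)/q^U(\nu_0)$, where $U$ contains $\nu$ and $\nu_0$.
By the above, this does not depend on $U$. Any two vectors lie, together with $\nu_0$, in one $U$.
So $q$ is quadratic on each two-dimensional subspace, satisfies the parallelogram law, and is a quadratic form.
For the same reason, $q/q^U$ is constant on each two-dimensional subspace of an arbitrary $U$, and hence on $U$.
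\end{proof}

{\it Proof of Proposition \ref{P1}.} (i) {\sl Sufficiency.} The $k$-vector in (\ref{symb}) is affine in $t$, so
$\omega$ does not contribute to $A_T$. For the area, in orthonormal bases, $A_T(\xi)=|\xi|^2I$.

\smallskip
(ii) {\sl Necessity.} Let $q_E^*$ be the form dual to $q_E$. It is defined on the $(m+1)$-dimensional subspace
$E^\perp$ of $(\R^n)^*$. Let $T=E+\R v$ be a plane, with either orientation. By (\ref{symb}), (\ref{prod}) and
Lemma \ref{L4}, $h_T$ is proportional to the Hessian of $\sqrt{q_E}$ at $v$. This Hessian is proportional to
the quotient form $a\mapsto\min_tq_E(a+tv)$ on $\R^n/T$. Passing to dual forms, we see that the restriction of
$q_E^*$ to $T^\perp$ is proportional to $h_T^*$.

If $E^\perp\cap E'^\perp$ has dimension $m$, then it equals $T^\perp$ with $T=E+E'$. So $q_E^*$ and $q_{E'}^*$ are
proportional on it, and Lemma \ref{L5} applies. We obtain an inner product $b$ on $\R^n$ such that every $q_E$ is
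proportional to the quotient of $b$ on $\R^n/E$.

Write $F=F^++F^-$, where $F^+$ is even and $F^-$ is odd. By Lemma \ref{L4},
$$
F^+(v\wedge e_2\wedge\dots\wedge e_k)=\sqrt{q_E(v)}=c_E\,|v\wedge e_2\wedge\dots\wedge e_k|_b .
$$
Thus the ratio $F^+/|\cdot|_b$ has the same value on any two planes with a common $(k-1)$-dimensional subspace.
It is therefore constant, and it equals $1$ after a rescaling of $b$. By the same lemma,
$F^-(v_1\wedge\dots\wedge v_k)$ is linear in each $v_i$. Being alternating, it is a $k$-form.
This proves (\ref{eucl}). \hfill$\square$

\section{Minimizing hypersurfaces of a subspace}

Let $T$ be a plane with basis $e_1,\dots,e_k$, let $a\notin T$, and let $W=T+\R a$. For $c\in\R^n$ and
$p,q\in\R^k$ we put
$$
L(p,q)=F\big((e_1+p_1a+q_1c)\wedge\dots\wedge(e_k+p_ka+q_kc)\big).
$$
We use coordinates $(x,t)$ in $W$ and identify each $k$-vector of $W$ with its normal vector in $\R^{k+1}$.
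All these $k$-vectors are simple. So $F$ becomes a homogeneous function $f$ on $\R^{k+1}$ with $f(-p,1)=L(p,0)$.
By ellipticity, $f$ is convex and $L_{pp}(p,0)$ is positive definite.

The next lemma is the standard calibration argument for graphs of codimension one.

\begin{lemma}\label{L6}
Let $u\in C^1(B_2)$ be a weak solution of ${\rm div}\,L_p(Du,0)=0$, and let
$G=\{x+u(x)a:\ x\in\overline{B_1}\}$. Then $\FF(G)=\mu(\partial G,W)$.
\end{lemma}

\begin{proof}
Let $S$ be an integral current in $W$ with $\partial S=\partial G$. Then $S=G+\partial[\theta]$, where $[\theta]$
is the $(k+1)$-current given by a compactly supported integer-valued function $\theta$ of bounded variation
(see \cite{Fe}, 4.5.17).

Let $H$ be a half-space of $W$ which contains $G$ in its interior. For almost every position of $\partial H$,
multiplying $\theta$ by the characteristic function of $H$ does not increase $\FF(S)$. Indeed, outside $H$ the
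current $S$ is the sum, without cancellation, of the boundaries of the sets $\{\theta\geq j\}$ and of the reversed
boundaries of the sets $\{\theta\leq-j\}$, $j\geq1$. The part of each of them outside $H$ is replaced by a flat
region with the same boundary. By Jensen's inequality for $f$, this does not increase the integral.
After finitely many such steps, the support of $\theta$ is a compact subset of $B_2\times\R$.

In this cylinder the field
$$
z(x,t)=Df(-Du(x),1)=\big(-L_p(Du,0),\ L(Du,0)-Du\cdot L_p(Du,0)\big)
$$
is continuous, and its divergence vanishes in the sense of distributions. Hence its fluxes through $S$ and $G$ are equal.
By convexity and homogeneity, $z\cdot{\bf n}\leq f({\bf n})$ for all ${\bf n}$, with equality for the normal to $G$.
Thus $\FF(S)\geq\FF(G)$.
\end{proof}

{\it Proof of Proposition \ref{P2}.} Since (\ref{prod}) fails, the maps $A_T(\xi_0)^{-1}A_T(\xi)$ are not all scalar.
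So some non-zero $a\in\R^n/T$ is not their common eigenvector. Then there is a vector $c$ for which the quadratic
form $\xi\mapsto(A_T(\xi)a,c)$ is not a multiple of $\xi\mapsto(A_T(\xi)a,a)$. In particular, $c\notin W=T+\R a$.
These two forms are given by the matrices $L_{qp}(0,0)$ and $L_{pp}(0,0)$. Hence there is a quadratic form $Q$ on $T$ with
\begin{equation}\label{Q}
{\rm tr}\,\big(L_{pp}(0,0)D^2Q\big)=0,\qquad {\rm tr}\,\big(L_{qp}(0,0)D^2Q\big)\neq0 .
\end{equation}

The data $\varepsilon Q$ on $\partial B_2$ satisfy the bounded slope condition with constant $C\varepsilon$.
By the Hilbert--Haar theorem, the integral $\int_{B_2}L(Du,0)\,dx$ has a Lipschitz minimizer $u_\varepsilon$ with these data,
and $|Du_\varepsilon|\leq C\varepsilon$. By De Giorgi's theorem, $u_\varepsilon\in C^1(B_2)$
(see \cite{Gi}, Chapters 1 and 8). Since $L\in C^2$,
$$
L_p(Du_\varepsilon,0)=L_p(0,0)+L_{pp}(0,0)Du_\varepsilon+o(\varepsilon)
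$$
uniformly in $B_2$. We test the equation ${\rm div}\,L_p(Du_\varepsilon,0)=0$ with
$u_\varepsilon/\varepsilon-Q\in H^1_0(B_2)$ and use the first relation in (\ref{Q}). This gives
$u_\varepsilon/\varepsilon\to Q$ in $H^1(B_2)$.

Let $\zeta\in C_0^\infty(B_1)$ have integral $1$. Expanding $L_q$ in the same way, we find
$$
\frac1\varepsilon\int_{B_1}L_q(Du_\varepsilon,0)\cdot D\zeta\,dx\ \longrightarrow\
\int_{B_1}L_{qp}(0,0)DQ\cdot D\zeta\,dx=-{\rm tr}\,\big(L_{qp}(0,0)D^2Q\big)\neq0 .
$$
Fix a small $\varepsilon>0$ for which the left-hand side is not zero, and let $G$ be the graph of $u_\varepsilon$ from
Lemma \ref{L6}. For small $s$ of a suitable sign, the disc
$$
D=\{x+u_\varepsilon(x)a+s\zeta(x)c:\ x\in\overline{B_1}\}
$$
satisfies $\partial D=\partial G$ and $\FF(D)<\FF(G)=\mu(\partial D,W)$.

It remains to replace $u_\varepsilon$ by a smooth function close to it in $C^1(\overline{B_1})$.
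Then $\FF(D)$ changes arbitrarily little. The same is true of $\mu(\partial D,W)$, because the old and the new boundaries
are joined in $W$ by a strip of small mass. So the strict inequality is preserved. \hfill$\square$

\section{Criteria for the convex hull property}

{\it Proof of Theorem \ref{T2}.} Let $F$ be Euclidean. The nearest point projection onto ${\rm conv}\,\Gamma$ in the
metric $b$ is $1$-Lipschitz and fixes $\Gamma$. It does not increase the $b$-area of a current with boundary $\Gamma$,
and it does not change the integral of $\omega$. Hence (iii) implies (i). Obviously, (i) implies (ii).
If (ii) holds, then (\ref{prod}) is valid for all planes by Proposition \ref{P2}, and (iii) follows from
Proposition \ref{P1}.

Now let $F\in C^\infty$. For a compact convex body with $C^1$ boundary, every direction is represented in
${\mathfrak N}_{\mathfrak S}$. By Theorem \ref{T1}, such a body is invariant if and only if (\ref{prod}) holds for all planes.
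So (iv) is equivalent to (iii), again by Proposition \ref{P1}. \hfill$\square$

\medskip
{\it Proof of Theorem \ref{T3}.} For a variable integrand, system (\ref{EL}) becomes
\begin{equation}\label{ELx}
\sum\A_{ij}(x,u,Du)\,\partial_i\partial_ju={\mathcal B}(x,u,Du)
\end{equation}
with a smooth ${\mathcal B}$. Its principal part is that of the frozen integrand.

\smallskip
(i) {\sl Necessity.} Suppose that $F(x_0,\cdot)$ is not Euclidean. By Proposition \ref{P1}, condition (\ref{eig}) fails
for this integrand at some $T$ and some non-zero $\nu\in T^\perp$. Take $Q$ from Lemma \ref{L1}, and look for an extremal
$$
M_\varepsilon=\{x_0+\varepsilon^2y+\varepsilon^3v(y):\ y\in\overline{B_1}\},\qquad v=Q\ \hbox{ on }\partial B_1 .
$$
In terms of $v$, system (\ref{ELx}) reads $\sum\A_{ij}\partial_i\partial_jv=\varepsilon{\mathcal B}$, and for
$\varepsilon=0$ its coefficients are constant. As for (\ref{IFT}), there are solutions $v_\varepsilon\to Q$.
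If $\chi\in C^2$ and $d\chi(x_0)=\nu$, then on $M_\varepsilon$
$$
\chi=\chi(x_0)+\varepsilon^3\nu(v_\varepsilon(y))+O(\varepsilon^4)=\chi(x_0)-\varepsilon^3|y|^2+o(\varepsilon^3).
$$
So the value of $\chi$ at the centre of $M_\varepsilon$ exceeds its maximum over $\partial M_\varepsilon$.
Hence there is no barrier at $x_0$ with differential $\nu$.

\smallskip
(ii) {\sl Sufficiency.} Put $\chi(x)=\nu(x-x_0)+\Lambda|x-x_0|^2$. In the ball $|x-x_0|<1/\Lambda$ we have
$|d\chi|\leq|\nu|+2$. Let $p$ be an interior point of an extremal lying in this ball. We write the extremal as a graph over its
tangent plane at $p$, in orthonormal coordinates. By (\ref{prod}) and (\ref{ELx}),
$|\sum g^{ij}\partial_i\partial_ju|\leq C$ at $p$, where $(g^{ij})\geq I$ and $C$ does not depend on the extremal or on large
$\Lambda$. Therefore, at $p$,
$$
\sum g^{ij}\partial_i\partial_j\big[\chi(x+u(x))\big]\geq2k\Lambda-C(|\nu|+2).
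$$
For large $\Lambda$ this is positive, so $\chi$ has no interior maximum on the extremal. \hfill$\square$

\medskip
{\it Proof of Theorem \ref{T4}.} Both integrands are smooth and even. We check that they are elliptic.

Let $W$ be a $(k+1)$-dimensional subspace. Up to a constant factor, the restriction of the Holmes--Thompson area to $W$ is
$$
f({\bf n})=\int_{S^k}|{\bf n}\cdot\vartheta|\,\varrho(\vartheta)\,d\vartheta ,
$$
where $\varrho>0$ is the curvature function of the polar body of $B\cap W$ in $W$. At a unit vector ${\bf n}$,
$$
D^2f(y,y)=2\int_{S^k\cap{\bf n}^\perp}(y\cdot\vartheta)^2\varrho(\vartheta)\,d\vartheta ,
$$
which is positive unless $y$ is parallel to ${\bf n}$. This gives ellipticity.

For the Busemann area we need a strict form of Busemann's convexity theorem. We derive it from the Brascamp--Lieb
inequality, in the spirit of \cite{CK}. Let $\psi=\|\cdot\|^2/2$ and $a\notin T$, and choose coordinates in $T$ with
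$\xi(x)=x_1$. The function of $t$ in (\ref{symb}) is a positive multiple of $1/V(t)$, where
$$
V(t)=\int_Te^{-\psi(x+tx_1a)}\,dx .
$$
Let $d\gamma=x_1^2e^{-\psi}dx$ on the half-space $\{x_1>0\}$ of $T$. Integration by parts gives
$\int\partial_{e_1}\psi\,d\gamma>0$. So, adding to $a$ a multiple of $e_1$, which does not affect (\ref{symb}), we may assume that
$\int\partial_a\psi\,d\gamma=0$.

The Brascamp--Lieb inequality \cite{BL} states that if $d\gamma=e^{-U}dx$ with $D^2U>0$, then
$\int\phi^2d\gamma\leq\int((D^2U)^{-1}D\phi,D\phi)\,d\gamma$ for all $\phi$ with zero mean. In our case
$D^2U\geq D_T^2\psi$, where $D_T$ is the gradient along $T$. Hence
$$
\int(\partial_a\psi)^2d\gamma\leq\int\big((D_T^2\psi)^{-1}D_T\partial_a\psi,\,D_T\partial_a\psi\big)\,d\gamma
<\int\partial_a^2\psi\,d\gamma .
$$
The last inequality holds because $D^2\psi$ is positive definite on $T+\R a$. Since $\psi$ is even,
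$V''(0)=2\int((\partial_a\psi)^2-\partial_a^2\psi)\,d\gamma<0$. Therefore $(1/V)''(0)>0$, as required.

By Theorem \ref{T2}, if one of the two areas has the convex hull property, then it has the form (\ref{eucl}), with $\omega=0$
by evenness. So it coincides with the same area for the norm whose unit ball is the ellipsoid
${\mathcal E}=\{x:\ b(x,x)\leq1\}$.

In the Busemann case, $B$ and ${\mathcal E}$ have central $k$-dimensional sections of equal volume. In the Holmes--Thompson
case, $B^\circ$ and ${\mathcal E}^\circ$ have $k$-dimensional projections of equal volume. By the theorems of Funk and
Aleksandrov, an origin-symmetric convex body is determined by either of these data (see \cite{Ga}, Chapters 7 and 3).
Hence $B={\mathcal E}$. \hfill$\square$

\end{document}
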